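# Nearly rectangular identities for Macdonald–Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler proved three families of multiplicity-free identities for symplectic and even orthogonal characters of nearly rectangular shape: tensor product decompositions, restrictions to GL(n), and restrictions from GL(2n). We extend all three families to Macdonald–Koornwinder polynomials, with completely factorized coefficients. This answers the problem of Rains and Warnaar on near-rectangular Littlewood identities in types C and D. It also extends two branching rules of Lee, Rains and Warnaar from rectangles to near-rectangles. All the results follow from one product formula, proved by locating the zeros and poles of its coefficients.

## 1. Introduction

### 1.1. Previous results

The three main theorems of Krattenthaler [K] contain the following families of identities. Their rectangular cases appear in Okada [O].

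1. **Tensor products** of a rectangular and a nearly rectangular character of Sp(2n) or SO(2n) [K, (3.13)–(3.16)]. For Macdonald–Koornwinder polynomials, the general rules of Yip [Yi] and Yamaguchi [Ya] give structure constants as sums over alcove walks. Product formulas are known in Pieri-type cases and in rank one (Rogers' linearization formula). I know of no previous $q,t$-analogue of this family in general rank, even for two rectangles.

2. **Restrictions to GL(n)** [K, (3.6), (3.7)]. Huh, Kim, Krattenthaler and Okada [HKKO] recently gave determinantal forms, still for Schur functions. Rains and Warnaar [RW] proved $q,t$-analogues for rectangles, using integrals of Rains and Vazirani [RV]. They pose the nearly rectangular symplectic case as an open problem and ask for analogues for other root systems [RW, §6.2].

3. **Restrictions from GL to Sp and O** [K, (3.1), (3.2)]. Lee, Rains and Warnaar [LRW, Theorem 1.2] proved $q,t$-analogues for rectangles, using elliptic hypergeometric integrals.

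We prove $q,t$-analogues of all these identities, for all the nearly rectangular shapes occurring in them. Krattenthaler's identities for SO(2n+1), which in general are not multiplicity-free, are not treated.

### 1.2. Notation

Let $\mathbb F=\mathbb Q(q^{1/2},t^{1/2})$. Let $P_\lambda=P_\lambda(x;q,t)$ and $K_\lambda(x;q,t;t_0,t_1,t_2,t_3)$ be the monic Macdonald and Koornwinder polynomials [M1, Ko]. Write $(c^n)-\mu=(c-\mu_n,\dots,c-\mu_1)$.

A cell $s=(i,j)$ of a partition $\mu$ has arm $\mu_i-j$ and leg $\mu'_j-i$. Put
$$\rho(u)=\frac{1-u}{1-tu/q},\qquad \chi(s)=q^{1-j}t^{i-1},\qquad b_\mu(s)=\frac{1-q^{\rm arm}t^{{\rm leg}+1}}{1-q^{{\rm arm}+1}t^{\rm leg}},\qquad b_\mu=\prod_{s\in\mu}b_\mu(s).$$
We treat two types in parallel. The products in the table run over cells of $\mu$.

| | type D | type C |
|---|---|---|
| $\kappa$ | $1$ | $qt$ |
| $\pi_p$ | $(p)$ | $(1^p)$ |
| $o(\mu)$ | number of odd columns | number of odd rows |
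| $\beta_\mu$ | $\prod_{\text{leg even}}b_\mu(s)$ | $\prod_{\text{arm odd}}b_\mu(s)$ |
| $U_\mu(A)$ | $\prod_{i\text{ even}}\rho(A\chi(s)/t)$ | $\prod_{j\text{ even}}\rho(qA\chi(s))$ |
| $V_\mu(B)$ | $\prod_{i\text{ odd}}\rho(B\chi(s))$ | $\prod_{j\text{ odd}}\rho(B\chi(s))$ |
| $Z_\mu(Q)$ | $\prod_{\text{leg odd}}\rho(Qq^{1-\mu_i-j}t^{\mu'_j+i-2})^{-1}$ | $\prod_{\text{arm odd}}\rho(Qq^{2-\mu_i-j}t^{\mu'_j+i-1})^{-1}$ |

If $o(\mu)=p$, then $\pi_p\subseteq\mu$, and we set
$$v_\mu(B)=\frac{\beta_\mu V_\mu(B)}{\beta_{\pi_p}V_{\pi_p}(B)}.$$

For $n\ge2$, define $R_\lambda(x_1,\dots,x_n)$ as follows.

- In type D, it is the Macdonald polynomial of the root system $D_n$ [M2]. Here $\lambda_1\ge\dots\ge\lambda_{n-1}\ge|\lambda_n|$, and the entries are all integers or all half-integers.
- In type C, it is $P^{(C_n,B_n)}_\lambda(x;q,t,qt)=K_\lambda(x;q,t;\pm q^{1/2},\pm(qt)^{1/2})$, where $\lambda$ is a partition.

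At $t=q$ these are the irreducible characters of $\mathfrak{so}_{2n}$ and $\mathfrak{sp}_{2n}$.

### 1.3. New results

In Theorems 1 and 2, the numbers $c,d\ge0$ lie in $\frac12\mathbb Z$ in type D and in $\mathbb Z$ in type C, and $\pi_p\subseteq((2d)^n)$.

**Theorem 1 (products).** *In both types,*
$$R_{(c^n)}\,R_{(d^n)-\pi_p}=\sum_\mu U_\mu(q^{2c})\,v_\mu(q^{2d})\,Z_\mu(q^{2c+2d})\;R_{((c+d)^n)-\mu}.$$
*The sum is over $\mu\subseteq((2d)^n)$ with $o(\mu)=p$, subject to $\mu_2\le2c$ in type D and $\mu_1\le 2c+1$ in type C.*

**Theorem 2 (bounded Littlewood identities).** *In both types,*
$$(x_1\cdots x_n)^d\,R_{(d^n)-\pi_p}(x^{-1})=\sum_{\mu\subseteq((2d)^n),\ o(\mu)=p}v_\mu(q^{2d})\,P_\mu(x).$$

**Theorem 3 (branching).** *Let $1\le r\le n$, $\pi_p\subseteq(m^r)$ and $Q=\kappa^{-2}q^{2m}t^{2n-2r+2}$. With the data of either type,*
$$P_{(m^r)-\pi_p}(y_1^{\pm1},\dots,y_n^{\pm1})=\sum_{\substack{\mu\subseteq(m^r)\\ o(\mu)=p}}\frac{\beta_\mu Z_\mu(Q)}{\beta_{\pi_p}}\prod_{s\in\mu/\pi_p}\rho(q^m\chi(s))\cdot K_{(m^r)-\mu}\big(y;q,t;\pm t^{1/2},\pm(qt/\kappa)^{1/2}\big).$$

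In the stated ranges, every argument of $\rho$ has the form $q^kt^l$ with $k\ge1$ and $l\ge0$. So every coefficient is positive for $0<q,t<1$ and equals $1$ at $t=q$. The theorems contain the earlier results as follows.

- At $t=q$, Theorem 1 gives [K, (3.13)–(3.15)], and (3.16) follows by $x_n\mapsto1/x_n$. For $D_2$ and $p=0$ it is Rogers' formula.
- At $t=q$, Theorem 2 gives [K, (3.6), (3.7)]. The case $p=0$ is in [RW]. For general $p$, type C is the expansion sought in [RW, §6.2].
- At $t=q$, Theorem 3 for all large $n$ gives [K, (3.1), (3.2)]. The case $p=0$ is in [LRW]. The coefficients are rational in $T=t^n$, so the identity also holds for the lifted Koornwinder functions of [R].

For example, Theorem 1 in type $C_2$ gives
$$R_{(1,1)}R_{(1,0)}=R_{(2,1)}+\frac{(1-q^2)(1-q^2t^3)}{(1-qt)(1-q^3t^2)}R_{(1,0)}.$$

**Method.** We replace $q^{2c}$ and $q^{2d}$ by indeterminates $A$ and $B$, as in Rains' virtual Koornwinder polynomials [R]. Our use of Macdonald duality and of Mimachi's identity follows [R, RW]. The new step is to regard a structure constant as a function of $A$ with $AB$ fixed. It has as many forced zeros as possible poles, which determines it up to a factor. A residue then gives a recursion for that factor.

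## 2. Standard facts

Let $T_i$ be the shift $x_i\mapsto qx_i$. In $n$ variables let $e_n=x_1\cdots x_n$. Facts (F1)–(F4) are from [M1, Chapter VI].

**(F1)** The product $P_\alpha P_\gamma$ involves only $P_\lambda$ with $\lambda\supseteq\alpha,\gamma$. In $n$ variables, $P_\lambda=0$ if $\ell(\lambda)>n$, and $P_{\lambda+(1^n)}=e_nP_\lambda$. Moreover
$$\sum_i\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,T_iP_\lambda=\sum_iq^{\lambda_i}t^{n-i}P_\lambda,$$
and $P_\lambda$ is unchanged by $(q,t)\mapsto(1/q,1/t)$.

**(F2)** The Cauchy identity is $\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)=\prod_{i,j}(tx_iy_j;q)_\infty/(x_iy_j;q)_\infty$. The substitution $\mathsf p_k\mapsto(-1)^{k-1}\frac{1-t^k}{1-q^k}\mathsf p_k$ of power sums sends $P_\lambda(x;t,q)$ to $b_{\lambda'}P_{\lambda'}(x;q,t)$.

**(F3)** With the type D data [M1, VI.7, Example 4],
$$\sum_{o(\lambda)=0}\beta_\lambda P_\lambda=\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty},\qquad \sum_{\lambda}\beta_\lambda P_\lambda=\prod_i\frac{(tx_i;q)_\infty}{(x_i;q)_\infty}\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.$$
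Also, $P_\lambda(x,z)$ is an $\mathbb F$-combination of the $z^{|\lambda/\mu|}P_\mu(x)$ for which $\lambda/\mu$ is a horizontal strip.

**(F4)** For $\lambda\subseteq(m^r)$ let $\lambda^\vee=(m^r)-\lambda$. The coefficient of $P_{(m^r)}$ in $P_\lambda P_\nu$ is zero unless $\nu=\lambda^\vee$, in which case it is
$$N_\lambda=N_{\lambda^\vee}=\frac1{b_\lambda}\prod_{(i,j)\in\lambda}\frac{1-q^{j-1}t^{r+1-i}}{1-q^jt^{r-i}}.$$
This is the torus orthogonality and norm formula of [M1, VI.9], since $P_{\lambda^\vee}(x)=e_r^mP_\lambda(x^{-1})$ in $r$ variables.

**(F5)** [M2, Ko] The polynomial $R_\lambda$ is Weyl-invariant and contains $x^\lambda$ with coefficient $1$. Its exponents lie in $\lambda+\mathbb Z^n$ and in the convex hull of the Weyl orbit of $\lambda$. The $R_\lambda$ are orthogonal, with nonzero norms, for a form $\int f(x)g(x^{-1})\Delta(x)$. They are eigenfunctions of $\mathcal M_1$, where
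$$\mathcal M_A=\sum_{i=1}^n\big(\Phi_i(x)T_i+A\,\Phi_i(x^{-1})T_i^{-1}\big),\qquad \Phi_i(x)=\frac{1-\kappa x_i^2}{1-x_i^2}\prod_{j\ne i}\frac{(1-tx_ix_j)(1-tx_i/x_j)}{(1-x_ix_j)(1-x_i/x_j)}.$$
The polynomial $K_\lambda(x;q,t;\pm q^{1/2},\pm\kappa^{1/2})$ equals $R_\lambda$, except in type D with $\lambda_n>0$. There it equals $R_\lambda+R_{(\lambda_1,\dots,\lambda_{n-1},-\lambda_n)}$.

**(F6)** [Mi, Theorem 2.1] With the same four parameters $\mathbf t$ in both factors,
$$\prod_{i=1}^n\prod_{j=1}^m(x_i+x_i^{-1}-y_j-y_j^{-1})=\sum_{\mu\subseteq(m^n)}(-1)^{|\mu|}K_{(m^n)-\mu}(x;q,t;\mathbf t)\,K_{\mu'}(y;t,q;\mathbf t).$$
Also, by orthogonality, $K_\varnothing$ does not occur in $K_\alpha K_\gamma$ unless $\alpha=\gamma$.

## 3. Replacing the width of the rectangle by a parameter

We work with symmetric formal power series. Linear combinations may be infinite, and poles and residues are understood coefficientwise. The *support* of $f$ is the set of $\lambda$ with $[P_\lambda]f\neq0$.

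### 3.1. The series $\Psi_\mu(A)$

Define
$$L(x)=\prod_i\frac{(\kappa x_i^2;q^2)_\infty}{(x_i^2;q^2)_\infty}\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty},\qquad \bar L(x)=L\big((q/t)^{1/2}x\big).$$
Let $\mathcal E$ and $\bar{\mathcal E}$ act on $P_\mu$ by the scalars $\sum_{s\in\mu}\chi(s)^{-1}$ and $\sum_{s\in\mu}\chi(s)$. Each of these scalars determines $\mu$. Put
$$\mathcal H_A=L\,\mathcal E\,L^{-1}-\frac{\kappa A}{q}\,\bar L\,\bar{\mathcal E}\,\bar L^{-1},\qquad \varepsilon_\mu(A)=\sum_{s\in\mu}\Big(\chi(s)^{-1}-\frac{\kappa A}{q}\chi(s)\Big).$$
By (F1), $\mathcal H_AP_\mu-\varepsilon_\mu(A)P_\mu$ is supported on partitions strictly containing $\mu$. Hence, for any value of $A$:

> **(∗)** If $\mathcal H_Af=\varepsilon f$, then every inclusion-minimal $\lambda$ in the support of $f$ satisfies $\varepsilon_\lambda(A)=\varepsilon$.

For indeterminate $A$, solving a triangular system gives a unique eigenvector
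$$\Psi_\mu(A)=P_\mu+\sum_{\lambda\supsetneq\mu}u_{\lambda\mu}(A)P_\lambda,\qquad u_{\lambda\mu}\in\mathbb F(A).$$
The recursion divides only by differences $\varepsilon_\mu(A)-\varepsilon_\lambda(A)$. So $\Psi_\mu$ is regular at $0$ and $\infty$, with
$$\Psi_\mu(0)=LP_\mu,\qquad\Psi_\mu(\infty)=\bar LP_\mu.\tag{1}$$
Only degrees congruent to $|\mu|$ modulo $2$ occur in $\Psi_\mu$. Every series $f$ has a unique expansion in the $\Psi_\mu(A)$. The coefficient of $\Psi_\mu(A)$ is an $\mathbb F(A)$-combination of the $[P_\lambda]f$ with $\lambda\subseteq\mu$.

All of this restricts to $n$ variables. There, for both values of $\kappa$,
$$\frac{L}{T_iL}=\frac{1-\kappa x_i^2}{1-x_i^2}\prod_{j\ne i}\frac{1-tx_ix_j}{1-x_ix_j},\qquad \frac{\bar L}{T_i^{-1}\bar L}=\frac{1-x_i^2/\kappa}{1-x_i^2}\prod_{j\ne i}\frac{1-x_ix_j/t}{1-x_ix_j}.$$
Using (F1) for $(q,t)$ and for $(1/q,1/t)$, we obtain
$$\mathcal M_A=(q-1)t^{n-1}\mathcal H_A+t^{n-1}\sum_{i=1}^n(t^{1-i}+\kappa At^{i-1}).\tag{2}$$
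Thus the eigenvalue of $\mathcal M_A$ on $\Psi_\mu(A)$ is
$$t^{n-1}\sum_i\big(q^{\mu_i}t^{1-i}+\kappa Aq^{-\mu_i}t^{i-1}\big).\tag{3}$$
Directly from the definition of $\mathcal M_A$,
$$\mathcal M_A\circ e_n^c=q^ce_n^c\circ\mathcal M_{Aq^{-2c}},\qquad\text{so}\qquad \Psi_{\mu+(1^n)}(A)=e_n\Psi_\mu(A/q^2)\quad\text{in $n$ variables.}\tag{4}$$

**Lemma 1.** *Every $\Psi_\mu(A)$ is regular at $A=q^k$ for all $k\in\mathbb Z$. If $\lambda=(c^n)-\mu$ is a dominant weight, then in $n$ variables*
$$\Psi_\mu(q^{2c})=e_n^c\,R_\lambda(x^{-1}).$$

*Proof.* Compare powers of $t$ in (3). The equality $\varepsilon_\nu(q^k)=\varepsilon_\mu(q^k)$ forces $\nu=\mu$ in type C. In type D it forces $\nu_i=\mu_i$ for all $i\ge2$.

In type C, let $\mathcal U$ be the whole space. In type D, let $\mathcal U$ consist of the series all of whose monomials $x^\alpha$ satisfy
$$|\alpha|\ge|\mu|\quad\text{and}\quad|\alpha|-2\alpha_i\ge|\mu|-2\mu_1\ \text{ for all } i.$$
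By dominance triangularity, $\mathcal U$ is spanned by the $P_\nu$ for which $\nu$ satisfies these inequalities. Multiplication by $x_ix_j$ with $i\ne j$ preserves the inequalities, so $\mathcal U$ is stable under $\mathcal H_A$.

In both types, $\mu$ is the only index of $\mathcal U$ with eigenvalue $\varepsilon_\mu(q^k)$. The recursion for $\Psi_\mu$ takes place in $\mathcal U$, so it is regular at $q^k$.

Now let $f=e_n^cR_\lambda(x^{-1})$. By (F5), (2) and (4), it is a polynomial eigenvector of $\mathcal H_{q^{2c}}$. Every exponent $w$ of $R_\lambda$ satisfies $\langle w,\omega\rangle\le\langle\lambda,\omega\rangle$ for dominant $\omega$. Taking $\omega=(1^i,0^{n-i})$ shows that the lowest homogeneous part of $f$ is $P_\mu$ plus dominance-lower terms. So the eigenvalue is $\varepsilon_\mu(q^{2c})$. In type D, taking $\omega=(1,\dots,1,-1)$ shows that $f\in\mathcal U$. Applying (∗) to $f-\Psi_\mu(q^{2c})$ shows that this difference is zero. ∎

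### 3.2. Duality and a Cauchy identity

Let $\sigma$ be the ring involution that exchanges $q^{1/2}$ and $t^{1/2}$, inverts the indeterminates $A$ and $B$, and sends
$$\mathsf p_k\mapsto(-1)^{k-1}(q/t)^{k/2}\frac{1-t^k}{1-q^k}\,\mathsf p_k.$$
By (F2), $\sigma P_\mu=(q/t)^{|\mu|/2}b_{\mu'}P_{\mu'}$, so $\sigma\mathcal E\sigma=\bar{\mathcal E}$. Marking the type by a superscript, we have
$$\log L^D=\sum_k\frac1{2k}\frac{1-t^k}{1-q^k}(\mathsf p_k^2-\mathsf p_{2k}),\qquad \log L^C=\sum_k\frac1{2k}\Big(\frac{1-t^k}{1-q^k}\mathsf p_k^2+\frac{1+t^k}{1+q^k}\mathsf p_{2k}\Big).$$
These formulas give $\sigma L^D=\bar L^C$ and $\sigma\bar L^D=L^C$. Hence $\sigma\mathcal H^D_u\sigma$ is a scalar multiple of $\mathcal H^C_{1/\sigma(u)}$, and
$$\sigma\,\Psi^D_\mu(u)=(q/t)^{|\mu|/2}\,b_{\mu'}\,\Psi^C_{\mu'}\big(1/\sigma(u)\big).\tag{5}$$
The same holds with C and D exchanged.

Next, multiply (F6) by $e_n^m$ and use (F5) and Lemma 1. In any number of variables $x_i$,
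$$\prod_i\prod_{j=1}^m(1-x_iy_j)(1-x_i/y_j)\equiv\sum_{\mu_1\le m}(-1)^{|\mu|}\Psi_\mu(q^{2m})\,K_{\mu'}(y;t,q;\pm q^{1/2},\pm\kappa^{1/2})\tag{6}$$
modulo the $P_\lambda(x)$ with $\lambda_1>m$. Indeed, the extra type D term in (F5) contributes a $\Psi_\nu$ with $\nu_1=2m-\mu_1>m$.

## 4. Vanishing properties

In Sections 4–6 the type is D unless stated otherwise, and $F_A=\Psi_\varnothing(A)$.

For integers $a,b\ge0$, let $\mathcal S_{a,b}$ be the span of the series $\prod_{i=1}^n\phi(x_i)$, closed in the degree topology, where
$$\phi(x)=\prod_{k=1}^a(1-u_kx)\prod_{k=1}^b\frac{(ty_kx;q)_\infty\,(qx/y_k;q)_\infty}{(y_kx;q)_\infty\,(qx/(ty_k);q)_\infty}.\tag{7}$$
Here $u_k,y_k\in\mathbb F^\times$, and the multiset $\{u_k\}$ is stable under inversion. The number $n$ of variables is arbitrary. We call these series the *generators* of $\mathcal S_{a,b}$.

**Lemma 2.** *Let $f\in\mathcal S_{a,b}$, and let $B$ be an indeterminate. Then $f\,\Psi_\nu(B)$ is a combination of the $\Psi_\mu(q^at^{-2b}B)$ with $\mu_{i+2b}\le\nu_i+a$ for all $i$.*

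*Proof.* First consider one of the following multipliers:

- $M=\prod_i(1\pm x_i)$ in type D, with $k=1$;
- $M=\prod_i(1-ux_i)(1-x_i/u)$ in either type, with $k=2$.

Then $M_0=e_n^{-k/2}M$ is Weyl-invariant, and $M_0(x^{-1})=\pm M_0(x)$. Write $\alpha\sim\gamma$ if $R_\gamma$ occurs in $M_0R_\alpha$. By orthogonality this relation is symmetric.

Put $\alpha=(d^n)-\nu$ and $\gamma=((d+k/2)^n)-\mu$. By Lemma 1, $\alpha\sim\gamma$ holds exactly when $\Psi_\mu(q^{2d+k})$ occurs in $M\Psi_\nu(q^{2d})$, and all terms of that expansion arise in this way. By triangularity this requires $\mu\supseteq\nu$. So $\alpha\sim\gamma$ implies $\gamma_i\le\alpha_i+k/2$ for all $i$. By symmetry it also implies $\alpha_i\le\gamma_i+k/2$ for all $i$, which says that $\mu_i\le\nu_i+k$ for all $i$.

This holds for all large $d$, and the coefficients are rational in $B=q^{2d}$. Hence $M\Psi_\nu(B)$ involves only $\Psi_\mu(q^kB)$ with $\mu_i\le\nu_i+k$.

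Apply $\sigma$ to the type C statement. By (F2), $\sigma M$ is the generator of $\mathcal S_{0,1}$ with $y_1=-(q/t)^{1/2}\sigma(u)$. By (5), multiplication by it sends $\Psi^D_\nu(B)$ to a combination of the $\Psi^D_\mu(B/t^2)$ with $\mu'_j\le\nu'_j+2$ for all $j$. This condition is the same as $\mu_{i+2}\le\nu_i$ for all $i$.

Every generator of $\mathcal S_{a,b}$ is a product of the factors just treated, so the lemma follows by iteration. ∎

The next proof is a residue computation of the kind used for kernel identities; compare [KNS].

**Lemma 3.** *The space $\mathcal S_{a,b}$ is stable under $\mathcal H_A$ for $A=q^at^{-2b}$.*

*Proof.* Group the $u_k$ into pairs $\{u,1/u\}$, leaving at most one unpaired $1$ and one unpaired $-1$. The coefficients of a generator are Laurent polynomials in the pair parameters and the $y_k$. So the generators with generic parameters span $\mathcal S_{a,b}$ modulo any given degree. It suffices to treat one such generator $f=\prod_i\phi(x_i)$.

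The function $\eta(w)=\phi(qw)/\phi(w)$ is rational and finite at $0$ and $\infty$. Checking each factor of (7) gives $\eta(1/w)=A\,\phi(w/q)/\phi(w)$. Therefore
$$\mathcal M_Af/f=\sum_i\big(\Phi_i(x)\eta(x_i)+\Phi_i(x^{-1})\eta(1/x_i)\big).$$
Consider the differential
$$\frac{1-w^2}{1-tw^2}\,\eta(w)\,J(w)\,\frac{dw}{w},\qquad J(w)=t^n\prod_{j=1}^n\frac{(1-twx_j)(1-x_j/(tw))}{(1-wx_j)(1-x_j/w)}.$$
Its residues at the points $x_i^{\pm1}$ sum to $(t-1)\mathcal M_Af/f$. Its residues at $0$, $\infty$ and $\pm t^{-1/2}$ do not depend on $x$. Any poles of $\eta$ at $\pm1$ are cancelled by $1-w^2$.

The remaining poles $w_0$ are simple. They are $u$, $1/u$, $1/(ty_k)$ and $y_k/q$. In these four cases, $t^{-n}J(w_0)f$ is the generator obtained from $f$ by $u\mapsto tu$, $u\mapsto u/t$, $y_k\mapsto qy_k$ and $y_k\mapsto y_k/q$, respectively.

The residues sum to zero, so $\mathcal M_Af\in\mathcal S_{a,b}$. Now use (2). ∎

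**Lemma 4.** *As a series in $x$, $F_B(x,z)$ is a combination of the one-row series $\Psi_{(p)}(B)$, $p\geq0$.*

*Proof.* Work in total degree at most $m$ in $(x,z)$, where (6) is an equality. Apply (6) to the variables $(x,z)$. The coefficient of $K_\varnothing(y)$ is $F_{q^{2m}}(x,z)$.

The same kernel also equals $\prod_j(1-zy_j)(1-z/y_j)$ times the right side of (6) in the variables $x$. This first factor is a combination of the $K_{(1^p)}(y)$, by triangularity. By orthogonality, only the terms with $\mu=(p)$ contribute to the coefficient of $K_\varnothing(y)$.

Thus, if $\ell(\mu)\ge2$, the coefficient of $z^k\Psi_\mu(B)$ in $F_B(x,z)$ vanishes at $B=q^{2m}$ for all large $m$. Being rational in $B$, it is zero. ∎

## 5. The series $F_A$

For integers $j,k$, the equation $\varepsilon_\lambda(q^jt^{1-k})=0$ says that the diagram of $\lambda$ is invariant under $(i',j')\mapsto(k+1-i',j+1-j')$. Hence, for nonempty $\lambda$,
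$$\varepsilon_\lambda(q^jt^{1-k})=0\iff j,k\ge1\ \text{ and }\ \lambda=(j^k).\tag{8}$$

The formula in (ii) below is equivalent to the rectangular type D identity of [RW]. Our method gives an independent proof of it.

**Proposition 5.**

(i) *For $a,b\ge0$, the series $F_A$ is regular at $A=q^at^{-2b}$, and its value there lies in $\mathcal S_{a,b}$.*

(ii) *$F_A=\sum_{o(\lambda)=0}\beta_\lambda V_\lambda(A)P_\lambda$. In this sum $V_\lambda=U_\lambda$.*

(iii) *$F_B(x,z)=\sum_\mu z^{o(\mu)}\beta_\mu V_\mu(B)P_\mu(x)$.*

(iv) *Let $k\ge2$ be even and $A_0=qt^{1-k}$. In $k$ variables, $\operatorname{Res}_{A=A_0}F_A=\gamma_k\,e_k\,F_{A_0/q^2}$ for some $\gamma_k\in\mathbb F^\times$.*

*Proof.* Work in $n$ variables and modulo an arbitrary fixed degree, so that $F_A$ has finitely many poles.

*A raising operator.* Let $S=\frac12\big(\prod_i(1+x_i)+\prod_i(1-x_i)\big)$. By Lemma 2 and parity, $SF_A$ equals $F_{qA}$ plus a combination of the $\Psi_{(1^k)}(qA)$ with $k$ even and $2\le k\le n$. Hence
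$$F_{qA}=\prod_{\substack{2\le k\le n\\k\text{ even}}}\Big(1-\frac{\mathcal H_{qA}}{\varepsilon_{(1^k)}(qA)}\Big)SF_A,\qquad \varepsilon_{(1^k)}(qA)=(1-At^{k-1})\sum_{i=1}^kt^{1-i}.\tag{9}$$

*Poles.* Given $A_1\neq0$, choose $N$ so that $F_A$ is regular at $q^{-N}A_1$, and apply (9) $N$ times. This shows that all poles of $F_A$ are simple and have the form $q^jt^{1-k}$, with $j\ge1$ and $k\ge2$ even.

The residue at such a point has no constant term, and it is annihilated by $\mathcal H_{q^jt^{1-k}}$. By (∗) and (8), it is supported on partitions containing $(j^k)$. Thus
$$[P_\lambda]F_A\ \text{ has at most simple poles, at }A=q^jt^{1-k}\text{ with }(k,j)\in\lambda,\ k\text{ even}.\tag{10}$$

*Part (i).* Regularity follows from (10). First let $A=t^{-2b}$. By (8), $\varepsilon_\lambda(A)\neq0$ for every nonempty $\lambda$. Apply $\prod_{\lambda\neq\varnothing}(1-\mathcal H_A/\varepsilon_\lambda(A))$, a finite product in our truncation, to any generator of $\mathcal S_{0,b}$. The result has constant term $1$ and is annihilated by $\mathcal H_A$. So it equals $F_A$, by (∗). It lies in $\mathcal S_{0,b}$ by Lemma 3.

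Since $S\cdot\mathcal S_{a,b}\subseteq\mathcal S_{a+1,b}$, formula (9) and Lemma 3 now give (i) by induction on $a$.

*Part (ii).* Put $\nu=\varnothing$ and $B=0$ in Lemma 2, and use (1). It follows that every element of $\mathcal S_{a,b}$ is supported on partitions with $\lambda_{2b+1}\le a$. By (i), $[P_\lambda]F_A$ therefore vanishes at $A=\chi(s)^{-1}$ for every cell $s$ in an odd-numbered row of $\lambda$.

By (10), this function has at most one pole for each cell in an even-numbered row, and it is finite at $\infty$. The number of these zeros exceeds the number of possible poles by $o(\lambda)$. So the function vanishes if $o(\lambda)>0$. If $o(\lambda)=0$, it is a constant multiple of $V_\lambda(A)$. Setting $A=0$ and using (1) and (F3) shows that the constant is $\beta_\lambda$.

*Part (iii).* Given $\mu$, there is exactly one $\lambda$ with $o(\lambda)=0$ such that $\lambda/\mu$ is a horizontal strip, namely $\lambda=(\mu_1,\mu_1,\mu_3,\mu_3,\dots)$. It satisfies $|\lambda/\mu|=o(\mu)$ and $V_\lambda=V_\mu$. By (ii) and (F3), $[P_\mu]F_B(x,z)$ is a constant multiple of $z^{o(\mu)}V_\mu(B)$. Setting $B=0$ and $z=1$ and using (F3) identifies the constant as $\beta_\mu$.

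*Part (iv).* By (ii), the residue has the form $e_kh$, where $h$ has a nonzero constant term $\gamma_k$. By (4), $h$ is an eigenvector of $\mathcal H_{A_0/q^2}$, and by (∗) its eigenvalue is $0$. Now (∗) and (8) with $j=-1$ give $h-\gamma_kF_{A_0/q^2}=0$. ∎

## 6. The product formula

**Theorem 6.** *In type D,*
$$F_A(x)\,F_B(x,z)=\sum_\mu z^{o(\mu)}\beta_\mu\,U_\mu(A)\,V_\mu(B)\,Z_\mu(AB)\,\Psi_\mu(AB).$$

*Proof.* Let $G_\mu(A,B)$ be the coefficient of $\Psi_\mu(AB)$ on the left. Fix the indeterminate $Q=AB$, and regard $G_\mu(A,Q/A)$ as a rational function of $A$ over $\mathbb F(Q,z)$.

*Step 1: poles.* By triangularity, (F1) and Proposition 5(ii),(iii), $G_\mu$ is an $\mathbb F(Q,z)$-combination of products $U_\alpha(A)V_\gamma(Q/A)$ with $\alpha,\gamma\subseteq\mu$. So it is finite at $0$ and $\infty$. Its poles are simple and lie among those of $U_\mu(A)V_\mu(Q/A)$. This last function has one simple zero and one simple pole for each cell of $\mu$, all distinct. It is finite and nonzero at $0$ and $\infty$.

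*Step 2: zeros.* Let $B=q^at^{-2b}$. Adding the variable $z$ multiplies a generator by $\phi(z)$. So, by Proposition 5(i), the coefficient of each power of $z$ in $F_B(x,z)$ lies in $\mathcal S_{a,b}$. Apply Lemma 2 to its product with $\Psi_\varnothing(A)$. This gives $G_\mu=0$ if $(2b+1,a+1)\in\mu$. Thus $G_\mu$ vanishes at every zero of $V_\mu(B)$.

Now let $A=q^at^{-2b}$, so that $F_A\in\mathcal S_{a,b}$. By Lemma 4, the other factor is a combination of the $\Psi_\nu(B)$ with $\nu_2=0$. Lemma 2 with $i=2$ gives $G_\mu=0$ if $(2b+2,a+1)\in\mu$. Thus $G_\mu$ vanishes at every zero of $U_\mu(A)$.

The quotient $G_\mu/(U_\mu V_\mu)$ therefore has no poles on the projective $A$-line. Hence
$$G_\mu(A,B)=g_\mu(AB)\,U_\mu(A)\,V_\mu(B)\qquad\text{for some }g_\mu\in\mathbb F(Q,z).\tag{11}$$

*Step 3: recursion.* Clearly $g_\varnothing=1$. Let $n=\ell(\mu)\ge1$, and work in the variables $x_1,\dots,x_n$. A superscript $-$ on a partition will mean that its first column is removed. Let $k$ be the even member of $\{n,n+1\}$, and let $A_0=qt^{1-k}$.

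Let $\lambda$ consist of the rows $\mu_i$ with $i\equiv n\pmod 2$, each taken twice. Then $\ell(\lambda)=k$. The first-column cells of even leg have the same arms and legs in $\lambda$ as in $\mu$. So $\beta_\lambda/\beta_{\lambda^-}=\beta_\mu/\beta_{\mu^-}$. Taking the coefficient of $P_\lambda$ in Proposition 5(iv) gives
$$\operatorname{Res}_{A=A_0}V_\lambda(A)=\gamma_k\,\frac{\beta_{\mu^-}}{\beta_\mu}\,V_{\lambda^-}(A_0/q^2).\tag{12}$$

Suppose that $n$ is even. Then $V_\lambda=U_\mu$ and $V_{\lambda^-}=U_{\mu^-}$. Take the residue of $F_A(x)F_B(x,z)$ at $A=A_0$, now keeping $B$ indeterminate. By Proposition 5(iv) and (4),
$$\operatorname{Res}_{A=A_0}G_\mu(A,B)=\gamma_k\,G_{\mu^-}(A_0/q^2,B).$$
Put $Q=A_0B$. Then (11) and (12) give
$$g_\mu(Q)=\frac{\beta_\mu}{\beta_{\mu^-}}\,\frac{V_{\mu^-}(B)}{V_\mu(B)}\,g_{\mu^-}(Q/q^2),\qquad B=Qt^{n-1}/q.$$

Suppose that $n$ is odd. Then $V_\lambda=V_\mu$ and $V_{\lambda^-}=V_{\mu^-}$. Apply Proposition 5(iv) to the $k$ variables $(x,z)$, keeping $A$ indeterminate. We get
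$$\operatorname{Res}_{B=A_0}G_\mu(A,B)=z\,\gamma_k\,G_{\mu^-}(A,A_0/q^2),$$
and hence
$$g_\mu(Q)=z\,\frac{\beta_\mu}{\beta_{\mu^-}}\,\frac{U_{\mu^-}(A)}{U_\mu(A)}\,g_{\mu^-}(Q/q^2),\qquad A=Qt^{n}/q.$$

The diagrams of $\mu$ and $\mu^-$ differ by the cells $(i,\mu_i)$. So both cases read
$$g_\mu(Q)=z^{k-n}\,\frac{\beta_\mu}{\beta_{\mu^-}}\,g_{\mu^-}(Q/q^2)\prod_{\substack{1\le i\le n\\ n-i\text{ odd}}}\rho\big(Qq^{-\mu_i}t^{n+i-2}\big)^{-1}.$$
The last product is the contribution of the first column to $Z_\mu(Q)$. The other columns contribute $Z_{\mu^-}(Q/q^2)$. Also $k-n=o(\mu)-o(\mu^-)$. By induction, $g_\mu(Q)=z^{o(\mu)}\beta_\mu Z_\mu(Q)$. ∎

**Corollary 7.** *In both types,*
$$\Psi_{\pi_p}(B)=\sum_{o(\mu)=p}v_\mu(B)P_\mu,\tag{13}$$
$$\Psi_\varnothing(A)\,\Psi_{\pi_p}(B)=\sum_{o(\mu)=p}U_\mu(A)\,v_\mu(B)\,Z_\mu(AB)\,\Psi_\mu(AB).\tag{14}$$

*Proof.* In type D, set $A=1$ in Theorem 6. We have $F_1=1$, and $U_\mu(1)=0$ whenever $\mu_2>0$. Therefore
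$$[z^p]F_B(x,z)=\beta_{(p)}V_{(p)}(B)\Psi_{(p)}(B).$$
Taking the coefficient of $z^p$ in Proposition 5(iii) gives (13), and taking it in Theorem 6 gives (14).

For type C, apply $\sigma$. We have $\sigma\rho(u)=(t/q)\rho(1/\sigma u)$ and $1/\sigma\chi(i,j)=\chi(j,i)$. With $h=(|\mu|-p)/2$, it follows that
$$\sigma U^D_\mu=(t/q)^hU^C_{\mu'},\qquad \sigma Z^D_\mu=(q/t)^hZ^C_{\mu'},\qquad \sigma\frac{V^D_\mu}{V^D_{(p)}}=(t/q)^h\frac{V^C_{\mu'}}{V^C_{(1^p)}},\qquad \sigma\beta^D_\mu=\frac{\beta^C_{\mu'}}{b_{\mu'}}.$$
The extra factors cancel against the normalizing factor $(q/t)^hb_{\mu'}/b_{(1^p)}$ coming from (5). This proves (13) and (14) in type C. ∎

## 7. Proofs of the main theorems

**Proof of Theorems 1 and 2.** Put $A=q^{2c}$ and $B=q^{2d}$ in (13) and (14). The series $\Psi_\mu$ are regular there by Lemma 1. The coefficients are regular because each of their parameter-dependent denominators becomes $1-q^kt^l$ with $l\ge1$.

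The factor $v_\mu(q^{2d})$ vanishes if $\mu_1>2d$. The factor $U_\mu(q^{2c})$ vanishes if $\mu_2>2c$ in type D, and if $\mu_1>2c+1$ in type C. For the remaining $\mu$ with $\ell(\mu)\le n$, the weight $((c+d)^n)-\mu$ is dominant. Restricting to $n$ variables and applying Lemma 1 gives both theorems. ∎

**Proof of Theorem 3.** Write $K_\nu(y)$ for the Koornwinder polynomials in the statement, and write $\pi=\pi_p$.

*Step 1: reduction to coefficients of $\Psi$.* Take (6) in the opposite type, whose parameter is $qt/\kappa$, with $n$ variables $y_j$. Apply $\sigma$, fixing the $y_j$. Expand the left side by the Cauchy identity, and extract the coefficient of $P_\lambda(x)$ for $\ell(\lambda)\le n$. By (5) and parity,
$$P_\lambda(y^{\pm1})=\sum_{\nu\subseteq\lambda}(t/q)^{(|\lambda|-|\nu|)/2}\,\frac{b_\nu}{b_\lambda}\,\big([P_\lambda]\Psi_\nu(t^{-2n})\big)\,K_\nu(y).\tag{15}$$
It remains to compute $[P_{\pi^\vee}]\Psi_{\mu^\vee}(A)$, where $\vee$ denotes the complement in $(m^r)$.

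*Step 2: a limit of the product formula.* In (14), let $A\to\infty$ with $AB=Q$ fixed. Put $\Theta_\mu=(L\bar L)^{-1}\Psi_\mu(Q)$. By (1) and $\rho(\infty)=q/t$,
$$P_\pi=\sum_{o(\mu)=p}(q/t)^{(|\mu|-p)/2}\,\frac{\beta_\mu}{\beta_\pi}\,Z_\mu(Q)\,\Theta_\mu.\tag{16}$$

*Step 3: adjointness.* Consider the bilinear form $(f,g)=[P_{(m^r)}](fg)$. Multiplication operators are self-adjoint for it. Let $\xi=q^{m-1}t^{1-r}$, and note that $\chi(r+1-i,m+1-j)^{-1}=\xi\chi(i,j)$. By (F4), adjoints of $\mathcal E$ and $\bar{\mathcal E}$ are given, respectively, by
$$\sum_{s\in(m^r)}\chi(s)^{-1}-\xi\bar{\mathcal E}\qquad\text{and}\qquad\sum_{s\in(m^r)}\chi(s)-\xi^{-1}\mathcal E.$$
Now define $A$ by $AQ=(q\xi/\kappa)^2$. Then an adjoint of $\mathcal H_A$ is
$$\varepsilon_{(m^r)}(A)+\frac{\kappa A}{q\xi}\,(L\bar L)^{-1}\mathcal H_Q\,(L\bar L).$$
The $\Theta_\nu$ are eigenvectors of this operator with pairwise distinct eigenvalues. For $\nu\subseteq(m^r)$ the eigenvalue is $\varepsilon_{\nu^\vee}(A)$. Hence $(\Psi_{\mu^\vee}(A),\Theta_\nu)=0$ for $\nu\neq\mu$. For $\nu=\mu$ only the lowest-degree terms contribute, and the value is $N_\mu$.

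Pair (16) with $\Psi_{\mu^\vee}(A)$. We find that $[P_{\pi^\vee}]\Psi_{\mu^\vee}(A)$ vanishes unless $o(\mu)=p$, and in that case
$$[P_{\pi^\vee}]\Psi_{\mu^\vee}(A)=(q/t)^{(|\mu|-p)/2}\,\frac{\beta_\mu}{\beta_\pi}\,Z_\mu(Q)\,\frac{N_\mu}{N_\pi}.\tag{17}$$

*Step 4: conclusion.* Take $A=t^{-2n}$, so that $Q=\kappa^{-2}q^{2m}t^{2n-2r+2}$. In the product in (F4), the cell $(r+1-i,m+1-j)$ contributes $\rho(q^m\chi(i,j))^{-1}$. Therefore
$$\frac{b_{\mu^\vee}N_{\mu}}{b_{\pi^\vee}N_{\pi}}=\prod_{s\in\mu/\pi}\rho(q^m\chi(s)).$$
Substituting this and (17) into (15), with $\lambda=\pi^\vee$ and $\nu=\mu^\vee$, gives Theorem 3. ∎
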